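# A short proof of the Andoni–Beaglehole hashing theorem, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andoni and Beaglehole build a data-adaptive random tree for near neighbor search in Hamming space by solving a zero-sum game at each node. We give a one-page proof of their guarantee that uses no game theory. Their hypothesis says that a linear system is feasible, so it suffices to reweight coordinates until no inequality is violated by more than ε. The theorem as printed is false, as three small examples show. We prove three corrected forms at once. One keeps the printed hypothesis, approximation factor and success probability. Another keeps the hypothesis, success probability, worst-case exponent and running times, with approximation factor $c+2$ in place of $c$.

## 1. Background and result

### Notation

Let $P\subseteq\{0,1\}^d$ have $n$ points, with $d\ge2$. Fix an integer $r\ge1$, reals $c,m>1$ and $\rho\in(0,1)$, and a constant $C\ge1$. Put $\gamma=1/(1-1/m)$. Assume $0<\varepsilon<1/(2d)$, since the success bound below is vacuous for larger $\varepsilon$. Distances are Hamming distances, and arithmetic has unit cost.

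A *node* is a subcube $v$. It has a set $I$ of free coordinates and a *bucket* $B=P\cap v$ of size $N$. It is a *leaf* if $N\le C$. Otherwise it is split into two children on some $i\in I$, so, as in [1], no coordinate is used twice on a path.

A *pair* at $v$ consists of $p\in B$ and $q\in v$ at distance at most $r$. Its *payoff vector* $a\in[0,1]^I$ is
$$a_i=\mathbf 1[p_i=q_i]\,N_i^{-\rho},\qquad N_i=|\{x\in B:x_i=p_i\}|.$$
The pair is

- *sparse* if fewer than $N/m$ points of $B$ lie within $cr$ of $q$;
- *isolated* if fewer than $N/m$ points of $B$ lie within $(c+1)r$ of $p$.

For a class $\mathcal K$ of pairs, consider the following hypothesis.

> **H($\mathcal K$).** At every non-leaf node, some distribution $\sigma$ on $I$ satisfies $\sigma\cdot a\ge N^{-\rho}$ for all pairs in $\mathcal K$.

Isolated pairs are sparse by the triangle inequality. Hence H(all) ⇒ H(sparse) ⇒ H(isolated).

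A query $q$ walks down the tree, looking for a data point within an acceptance radius $R$. As in [1], it *succeeds* on a pair $(p,q)$ if it halts at a node containing $p$. In that event it returns a point within $R$ of $q$.

### Previous work

The main theorem of Andoni and Beaglehole [1, Section 3, "Correctness and Runtime"] assumes H(sparse), takes $R=cr$, and makes three assertions about their algorithm.

1. Each pair succeeds with probability at least $n^{-\rho}-2\varepsilon d$.
2. The exponent can be taken to satisfy $\rho\le\gamma/c$.
3. Preprocessing takes time $O(\varepsilon^{-2}nd^2\ln^2d)$, and a query takes time $O(md^2)$.

The tree is an LSH Forest tree [3]. The induction on the quantity $N^{-\rho}$, and the testing of a few points at each node, follow Andoni, Razenshteyn and Shekel Nosatzki [2]. To choose a split, [1] approximately solves
$$\max_\pi\ \min_{\text{all pairs}}\ \pi\cdot a \tag{1}$$
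using the theorem of Freund and Schapire [4] on convergence to equilibrium in repeated games.

I know of no other proof and no earlier correction. The recent work [6] on learned trees concerns a different model, in which queries come from a distribution.

### Result

Assertions 1 and 2 are false as printed (Section 4). We prove the following, where $T=\lceil2\varepsilon^{-2}\ln d\rceil$.

**Theorem.** *In each variant below, under the listed hypothesis, the algorithm of Section 2 succeeds on each pair with probability at least*
$$n^{-\rho}-2\varepsilon d.$$
*A query takes time $O(md^2\ln(2/\rho))$, which is $O(md^2)$ for fixed $\rho$.*

| Variant | Hypothesis | Radius $R$ | Preprocessing |
|---|---|---|---|
| 1 | H(sparse) | $cr$ | at most $T$ searches over sparse pairs per node |
| 2 | H(all) | $cr$ | $O(\varepsilon^{-2}nd^2\ln^2d)$ |
| 3 | H(isolated) | $(c+2)r$ | $O(\varepsilon^{-2}nd^2\ln^2d+m\varepsilon^{-1}nd^2)$ |

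*Furthermore, every dataset satisfies H(sparse) when $\rho\ge\gamma/(c-1)$, and H(isolated) when $\rho\ge\gamma/c$.*

Variant 1 is assertion 1 with its exact hypothesis and radius. Variant 2 is what optimizing program (1) actually yields. Variant 3 gives all three assertions under a hypothesis weaker than the printed one, at the price of a larger radius. Its extra time term is absorbed when $m$ is fixed or $m\le1/\varepsilon$.

**What is not proved.** No variant combines the printed hypothesis, the radius $cr$ and the printed preprocessing time. The method of [1] does not achieve this combination either (Example 2), and I do not know whether another method does. In Variant 1, searching by enumeration takes polynomial time only for fixed $r$.

**What is new.** Apart from the corrections, the proof is simpler in three places.

- It never optimizes (1). A loop runs until the inequality needed by the induction holds, so we only have to show that the loop stops. This removes equilibria, regret bounds, averaged strategies and the appeal to [4].
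- It inducts on the number of free coordinates instead of the bucket size. Splits that fail to shrink the bucket then need no separate argument, and the error term appears directly.
- One tangent-line inequality replaces the calculation with Jensen's inequality and ratios of logarithms.

The termination argument is the standard relative-entropy analysis of Littlestone's Winnow algorithm [7], and the same potential is used in [4]. We give it in full. The only outside result we use is the Chernoff bound, and only for Variant 3.

## 2. The algorithm

**Preprocessing.** Start at the whole cube. At each non-leaf node, do the following.

1. Define a set $F$ of pairs. It is never listed explicitly.
   - In Variant 1, $F$ consists of the sparse pairs.
   - In Variant 2, $F$ consists of all pairs.
   - In Variant 3, draw $t=\lceil12m\ln(n/\varepsilon)\rceil$ independent uniform points of $B$. Call $p\in B$ *active* if fewer than $t/(2m)$ of them lie within $(c+1)r$ of $p$. Then $F$ consists of the pairs with $p$ active.

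2. Let $\pi$ be uniform on $I$. Repeat at most $T$ times: search for a pair in $F$ with $\pi\cdot a<N^{-\rho}-\varepsilon$. If there is none, exit the loop. Otherwise set
$$\pi_i\leftarrow\pi_i\,\frac{1+\varepsilon a_i}{1+\varepsilon\,\pi\cdot a}\qquad(i\in I).$$

3. Split on a coordinate drawn from $\pi$, and recurse on both children with fresh randomness.

**Query.** At a non-leaf node, draw $k=\lceil4m\ln(2/\rho)\rceil$ independent uniform points of $B$. If one lies within $R$ of $q$, return it. Otherwise move to the child containing $q$. At a leaf, scan the bucket.

## 3. Proof of the theorem

Call $F$ *good* if both of the following hold.

- **(G1)** Some distribution $\sigma$ satisfies $\sigma\cdot a\ge N^{-\rho}$ for all pairs in $F$.
- **(G2)** For every pair outside $F$, at least $N/(4m)$ points of $B$ lie within $R$ of $q$.

In Variants 1 and 2, $F$ is good by the hypothesis and the definitions. In Variant 3 it is good with probability at least $1-\varepsilon$, as we check in Step 5.

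### Step 1. The loop finds a suitable distribution

Suppose $F$ is good, and let $\Phi=\sum_i\sigma_i\ln\pi_i$. Initially $\Phi\ge-\ln d$, and always $\Phi\le0$. Since $x-x^2/2\le\ln(1+x)\le x$ for $x\ge0$, each update increases $\Phi$ by
$$\sum_i\sigma_i\ln(1+\varepsilon a_i)-\ln(1+\varepsilon\,\pi\cdot a)\ \ge\ \varepsilon(\sigma\cdot a-\pi\cdot a)-\frac{\varepsilon^2}2\ >\ \frac{\varepsilon^2}2.$$
So $T$ updates are impossible, and the loop exits with
$$\pi\cdot a\ge N^{-\rho}-\varepsilon\quad\text{for all pairs in }F. \tag{2}$$

### Step 2. Success probability

We show by induction on $h=|I|$ that a query started at $v$ succeeds on any given pair at $v$ with probability at least $N^{-\rho}-2\varepsilon h$. At the root this is the claimed bound.

At a leaf the probability is 1, and this covers $h=0$. At any other node $N\ge2$. Condition on a good $F$.

If the pair is outside $F$, then by (G2) the query halts at $v$ with probability at least
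$$1-e^{-k/(4m)}\ \ge\ 1-\rho/2\ \ge\ 2^{-\rho}\ \ge\ N^{-\rho}.$$
The middle inequality is convexity of $2^{-\rho}$ on $[0,1]$.

Suppose the pair is in $F$. Halting at $v$ is a success, and the query's samples are independent of the tree. If the query continues and the split coordinate has $p_i=q_i$, it enters a child that contains $p$ and has $N_i$ points. By induction and (2), it succeeds with probability at least
$$\sum_{i:\,p_i=q_i}\pi_i\bigl(N_i^{-\rho}-2\varepsilon(h-1)\bigr)\ \ge\ \pi\cdot a-2\varepsilon(h-1)\ \ge\ N^{-\rho}-2\varepsilon h+\varepsilon.$$

In either case, removing the conditioning on $F$ costs at most $\varepsilon$. This completes the induction.

### Step 3. The worst-case exponent

Take a sparse pair and set $\lambda=c-1$, or take an isolated pair and set $\lambda=c$. Let $J=\{i\in I:p_i=q_i\}$, which omits at most $r$ coordinates of $I$.

In both cases, at least $N/\gamma$ points of $B$ differ from $p$ in more than $\lambda r$ coordinates of $J$. Counting these differences by coordinate gives
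$$\sum_{i\in J}(1-N_i/N)\ge\lambda r/\gamma.$$
The tangent-line inequality $x^{-\rho}\ge1+\rho(1-x)$ now gives, for $\rho\ge\gamma/\lambda$,
$$N^\rho\sum_{i\in I}a_i=\sum_{i\in J}(N_i/N)^{-\rho}\ \ge\ |I|-r+\rho\lambda r/\gamma\ \ge\ |I|.$$
Thus the uniform distribution satisfies the hypothesis.

### Step 4. Running times

A path has at most $d$ non-leaf nodes, so a query takes time $O(kd^2+Cd)$.

In Variants 2 and 3 we search by sorting, as in [1]. Counting the ones in each coordinate gives all the values $N_i$ in time $O(Nd)$. For fixed $p$, the payoff $\pi\cdot a$ is smallest when $q$ flips the $\min(r,|I|)$ coordinates with the largest $\pi_iN_i^{-\rho}$. One search therefore takes time $O(Nd\ln d)$.

Buckets on one level are disjoint, and there are at most $d$ levels to process. The total is $O(Tnd^2\ln d)=O(\varepsilon^{-2}nd^2\ln^2d)$. Variants 1 and 2 are now proved.

### Step 5. The sample in Variant 3

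A binomial variable $X$ with mean $\mu$ satisfies the Chernoff bounds $\Pr[X\le\mu/2]\le e^{-\mu/8}$ and $\Pr[X\ge2\mu]\le e^{-\mu/3}$.

Let $f(p)$ be the fraction of $B$ within $(c+1)r$ of $p$. By these bounds and monotonicity in $f(p)$:

- a point with $f(p)\ge1/m$ is active with probability at most $e^{-t/(8m)}\le\varepsilon/n$;
- a point with $f(p)\le1/(4m)$ is inactive with probability at most $e^{-t/(12m)}\le\varepsilon/n$.

With probability at least $1-\varepsilon$, neither event occurs for any point. Then all pairs in $F$ are isolated, which gives (G1). Every other pair has $f(p)>1/(4m)$, which gives (G2) by the triangle inequality.

Finding the active points takes time $O(tnd^2)$ over the whole tree. Since $\ln n\le d<1/\varepsilon$, we have $t=O(m/\varepsilon)$. ∎

## 4. Why the printed statement needs correcting

The proof above does not depend on this section.

### Example 1: the bound ρ ≤ γ/c is false

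Let $s=\lfloor(c-1)r\rfloor+1$, and let $P$ consist of $0$ and all vectors of weight $s$. At the root, take $p=0$ and any $q$ of weight $r$.

A weight-$s$ vector whose support misses that of $q$ is at distance $s+r>cr$ from $q$. So at most a fraction $1/n+rs/d$ of $P$ lies within $cr$ of $q$, and the pair is sparse for large $d$.

Here $N_i\ge(1-s/d)n$ for every $i$. Given $\sigma$, let $q$ be supported on its $r$ heaviest coordinates. Then
$$n^\rho\,\sigma\cdot a\ \le\ (1-r/d)(1-s/d)^{-\rho}=1-\frac{r-\rho s}{d}+O(d^{-2}).$$
For any fixed $\rho<r/s$ and large $d$, H(sparse) therefore fails at $\rho$ and at every smaller exponent.

Take $c=3$, $r=2$ and $m=10$. By Step 3, H(sparse) holds with $\rho=5/9$. It fails for all $\rho\le\gamma/c=10/27$, because $r/s=2/5$.

In general $r/s\to1/(c-1)$ as $r\to\infty$, so our exponent $\gamma/(c-1)$ is optimal up to the factor $\gamma$.

The calculation in [1] estimates the size of the child bucket without conditioning on $p_i=q_i$. The classical exponent $1/c$ of Indyk and Motwani [5] is unaffected, since their analysis needs only the unconditional expected number of far points in a bucket.

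### Example 2: optimizing (1) does not give the success bound

The hypothesis concerns sparse pairs, but (1) ranges over all pairs. The other pairs can pull the optimizer away from $\sigma$.

Let $n=2^\ell$ be large, fix an integer $m\ge2$, and set
$$r=n-1,\quad d=2r,\quad c=3/2,\quad C=1,\quad\rho=1/2,\quad\varepsilon=n^{-2}.$$
The coordinates are $W=\mathbb F_2^\ell\setminus\{0\}$ together with a set $Z$ of size $r$. For each $u\in\mathbb F_2^\ell$, include the point that equals $\langle u,w\rangle$ at $w\in W$ and is zero on $Z$. Distinct points are at distance $n/2$. A nonempty bucket corresponds to an affine subspace, so each coordinate is either constant on it or bisects it.

*H(sparse) holds.* If $q$ differs from $p$ on a bisecting coordinate, half of the bucket lies within $r+n/2-2\le cr$ of $q$, and the pair is not sparse. A point mass on any bisecting coordinate thus gives every sparse pair the payoff $(N/2)^{-\rho}$.

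*The optimizer fails.* Suppose each node uses an $\varepsilon$-optimal solution $\pi$ of (1), as specified in [1]. At depth $j<\ell$, the uniform distribution gives every pair a payoff of at least $\frac{r-j}{2r-j}N^{-\rho}$. A pair that differs exactly on the free coordinates of $W$ has payoff $\pi(Z)N^{-\rho}$. Hence, for large $n$,
$$\pi(Z)\ \ge\ \frac{r-j}{2r-j}-\varepsilon\sqrt n\ \ge\ 0.4.$$

Fix $p\in P$, and let $q$ be $p$ with all of $Z$ flipped. Every other data point is at distance $r+n/2>cr$ from $q$. For $j\le\ell$, the points $p$ and $q$ stay together to depth $j$ with probability at most $0.6^j$. Their bucket then has at least $2^{\ell-j}$ points.

With the $m$ samples per node used in [1], the success probability is at most
$$0.6^\ell+\sum_{j<\ell}0.6^j\,m\,2^{j-\ell}\ \le\ (1+5m)\,0.6^\ell=O(n^{-0.73}).$$
The printed theorem promises at least $n^{-1/2}-4/n$.

### Example 3: the number of samples must depend on ρ

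Let $P=\{0^d,1^d\}$, $m=2$, $C=r=1$ and $c<d-1$. No pair is sparse, so H(sparse) holds for every $\rho$.

Some coordinate $i$ is chosen at the root with probability at least $1/d$. With $k$ independent samples per node, the pair $(0^d,e_i)$ then fails with probability at least $2^{-k}/d$. But the promised success probability tends to 1 as $\rho,\varepsilon\to0$. So $k$ cannot be bounded in terms of $m$ alone.

## References

1. A. Andoni and D. Beaglehole. Learning to hash robustly, guaranteed. *ICML 2022*, PMLR 162:599–618. arXiv:2108.05433.
2. A. Andoni, I. Razenshteyn and N. Shekel Nosatzki. LSH Forest: practical algorithms made theoretical. *SODA 2017*.
3. M. Bawa, T. Condie and P. Ganesan. LSH Forest: self-tuning indexes for similarity search. *WWW 2005*.
4. Y. Freund and R. E. Schapire. Adaptive game playing using multiplicative weights. *Games and Economic Behavior* 29:79–103, 1999.
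5. P. Indyk and R. Motwani. Approximate nearest neighbors: towards removing the curse of dimensionality. *STOC 1998*.
6. S. Khanna, A. Padaki and E. Waingarten. Learning partition trees for nearest neighbor search. arXiv:2607.09909, 2026.
7. N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. *Machine Learning* 2:285–318, 1988.
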